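\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}

\title{Affine drift of abstract polynomial processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an abstract polynomial process in the sense of Benth, Detering and Kr\"uhner has affine drift. The process is an Ornstein-Uhlenbeck process driven by a weak*-martingale if and only if its defining properties pass from the polynomials to their averages along the polynomial action. This criterion involves no topology. It holds for every strongly continuous action on a Banach space, whether or not the action extends to a group. If first order polynomials can be multiplied, or are just dominated by polynomials, then it holds locally at all positive times, with no analytic assumption.

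In the strongly continuous case we also identify exactly those elements of the domain of the generator for which the noise is a local martingale. The unconditional statement that every polynomial process has affine drift is false: we construct a Hilbert space valued polynomial process of which no non-zero continuous linear functional is a semimartingale. As an application we obtain the covariance structure without fourth order polynomials.
\end{abstract}

\maketitle

\section{Introduction}
An abstract polynomial process, as introduced by Benth, Detering and Kr\"uhner \cite{BDK}, is a process $X$ in an arbitrary set $E$ which satisfies
$$\E[p(X_{t+h})|\FF_t]=T_hp(X_t),\quad t,h\geq0,$$
for all $p$ in a space $\PP$ of functions called polynomials. Here $T$ is a semigroup on $\PP$, the polynomial action. The central message of \cite{BDK} is that such a process has affine drift. In full strength this would say that the embedding $\tilde X$ of $X$ into the dual of the first order polynomials solves
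\begin{equation}\label{eq:OU}
 d\tilde X_t=(b+\mathcal A\tilde X_t)\,dt+dM_t
\end{equation}
for a weak*-martingale $M$, in the weak and in the mild sense. In this paper we settle when this is true.

{\em Related literature:}
For polynomial processes in $\mathbb R^d$ the drift is affine and the covariance is quadratic, see Cuchiero, Keller-Ressel and Teichmann \cite{CKT} and Filipovi\'c and Larsson \cite{FL}. In Banach spaces, Cuchiero and Svaluto-Ferro \cite{CS} take the martingale problem as the definition. For Markov transition functions acting on unbounded functions, see Cuchiero, M\"ollmann and Teichmann \cite{CMT}, who work with a weight function, and Beznea, Bezzarga and C\^impean \cite{BBC}, who derive the martingale problem when absolute moments are locally integrable in time. In our setting no transition function is given, $T$ need not be positive, and moments are only known to be finite at each fixed time.

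Several of our tools are classical. Producing martingales by averaging conditional expectations is the method of Kurtz \cite{Kurtz}. The passage from weak to mild solutions is familiar from stochastic evolution equations, see for instance Kunze \cite{Kunze}. The category argument in Section \ref{s:strong} is modelled on the theory of the Denjoy integral \cite{Gordon}. Our counterexamples are assembled from martingales of the kind used by Larsson and Ruf \cite{LR} to show that a convergent martingale need not be a semimartingale up to its terminal time.

{\em Main results and comparison with \cite{BDK}:}
The closest results we know are the two drift theorems of \cite{BDK}. Theorem 4.5 there proves \eqref{eq:OU} if first order polynomials have finite dimensional orbits and an integrability condition holds. Theorem 6.6 there assumes that $T$ is strongly continuous in some norm and gives
$$\tilde X_t=U_t\tilde X_0+\int_0^tU_rb\,dr+R_t$$
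with a remainder $R$ of mean zero. A martingale is obtained only if $T$ extends to a group, which excludes, for instance, the heat semigroup and the shift on the half-line.

Theorem \ref{t:main} gives a necessary and sufficient condition for \eqref{eq:OU}, tested on averages of polynomials, and identifies $R_t$ as the stochastic convolution $\int_0^tU_{t-r}\,dM_r$. We then verify the condition in two settings.
\begin{itemize}
\item If every first order polynomial is dominated by a polynomial, in particular if $\PP$ is a real algebra, then \eqref{eq:OU} holds on $(0,\infty)$ with a weak*-local martingale (Theorem \ref{t:dominated}). Nothing else is assumed. Time zero can be included if the orbits $h\mapsto T_hp(X_0)$ are locally integrable, but not in general.
\item If $T$ is strongly continuous on a Banach space of first order polynomials, then \eqref{eq:OU} holds with a true martingale on a core. For any $q$ in the domain of the generator, $M(q)$ is a local martingale if and only if $q(X)$ is locally integrable (Theorem \ref{t:strong}). Thus, whenever $q(X)$ has a drift, it is the affine one.
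\end{itemize}
Theorem \ref{t:counter} shows that \eqref{eq:OU} can fail completely when neither assumption is made. Finally, Theorem \ref{t:cov} removes hypotheses from the two covariance theorems of \cite{BDK}.

\subsection{Notations}
The scalar field $\mathbb F$ is $\mathbb R$ or $\mathbb C$. Throughout, the filtration $(\FF_t)_{t\geq0}$ satisfies the usual conditions. Hence martingales are right-continuous in $L^1$ and have c\`adl\`ag modifications, and we also call a modification of a local martingale a local martingale. We put $\KK:=C_c^\infty((0,\infty))$, extend its elements by zero, and write $\phi_h:=\phi(\cdot-h)$. For a compact interval $J\subseteq(0,\infty)$, $\KK_J$ is the Fr\'echet space of those $\phi\in\KK$ which are supported in $J$, with the norms $\|\phi\|_m:=\max_{j\leq m}\|\phi^{(j)}\|_\infty$.

\section{Polynomial Processes and Averaged Polynomials}
In this section we recall the framework of \cite[Section 2]{BDK} and introduce the functions on which the drift will be tested.

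\begin{definition}\label{d:poly}
Let $\PP$ be a vector space of functions from a set $E$ to $\mathbb F$ which is the union of subspaces $\PP_0\subseteq\PP_1\subseteq\cdots$, where $\PP_0$ consists of the constants. A {\em polynomial action} is a semigroup $(T_h)_{h\geq0}$ of linear operators on $\PP$ which leaves each $\PP_n$ invariant and for which $h\mapsto T_hp(x)$ is right-continuous for all $p\in\PP$, $x\in E$. An $E$-valued process $X$ is a {\em polynomial process} with action $T$ if, for every $p\in\PP$, the process $p(X)$ is adapted and c\`adl\`ag and
\begin{equation}\label{eq:poly}
 \E[|p(X_t)|]<\infty,\qquad \E[p(X_{t+h})|\FF_t]=T_hp(X_t),\qquad t,h\geq0.
\end{equation}
\end{definition}

From now on $X$ is a polynomial process with action $T$. By right-continuity in $h$, the map $(h,t,\omega)\mapsto T_hp(X_t(\omega))$ is jointly measurable.

The space $\PP$ need not contain any non-constant function on which $T$ is differentiable, so we have to smooth. For $p\in\PP$ let $E_p$ be the set of $x\in E$ for which $h\mapsto T_hp(x)$ is locally integrable. For $\phi\in\KK$ we define
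$$T_\phi p(x):=\int_0^\infty\phi(h)T_hp(x)\,dh,\quad x\in E_p,$$
and $T_\phi p:=0$ outside $E_p$. We call $q=T_\phi p$ an {\em average} of $p$ and put
$$T_hq:=T_{\phi_h}p,\qquad \GG q:=-T_{\phi'}p.$$
These are averages of $p$ as well. On $E_p$ we have $T_hq=T_\phi(T_hp)$ and
\begin{equation}\label{eq:FTC}
 T_tq=q+\int_0^tT_h\GG q\,dh .
\end{equation}
We fix $\phi^n\in\KK$ with $\phi^n\geq0$, integral one and support in $(0,1/n)$. Right-continuity of the action gives
\begin{equation}\label{eq:approx}
 \lim_{n\to\infty}T_hT_{\phi^n}p(x)=T_hp(x),\quad x\in E_p,\ h\geq0.
\end{equation}

\begin{definition}
A polynomial $p$ is {\em averageable} if $X_t\in E_p$ a.s.\ for every $t\geq0$. It is {\em regular} if, in addition, \eqref{eq:poly} holds for all averages of $p$. The process $X$ is {\em regular} if every $p\in\PP_1$ is regular.
\end{definition}

Regularity only concerns fixed times. The next lemma shows that it implies bounds which are locally uniform in time.

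\begin{lemma}\label{l:uniform}
Let $p$ be averageable. Assume that $p$ is regular, or that $t\mapsto\E[|q(X_t)|]$ is locally bounded for every average $q$ of $p$. Then for every $K>0$ and every $J$ there are $C,m$ with
$$\sup_{t\leq K}\E[|T_\phi p(X_t)|]\leq C\|\phi\|_m,\quad\phi\in\KK_J.$$
\end{lemma}
\begin{proof}
By Fatou's lemma the seminorms $\phi\mapsto\E[|T_\phi p(X_t)|]$ are lower semicontinuous on $\KK_J$, and so is their supremum over $t\leq K$. A finite lower semicontinuous seminorm on a Fr\'echet space is continuous. This proves the claim under the second assumption.

Now let $p$ be regular. Then the seminorm belonging to any fixed time is continuous. Let $\phi$ be supported in $[2a,a']$ with $a>0$. For $t\leq K$ choose $v\in a\mathbb N$ with $t\leq v\leq t+a$ and put $\psi:=\phi(\cdot+v-t)$. Then $T_\phi p(X_t)=\E[T_\psi p(X_v)|\FF_t]$. Only finitely many $v$ occur, and the functions $\psi$ form a bounded set in $\KK_{[a,a']}$. Hence the second assumption holds.
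\end{proof}

\section{Affine Drift for Regular Polynomial Processes}\label{s:regular}
In this section we show that regularity is equivalent to affine drift. We first treat one polynomial at a time and then pass to the dual space. Whenever $\GG q$ is defined and the integral exists, we write
\begin{equation}\label{eq:M}
 M_t(q):=q(X_t)-q(X_0)-\int_0^t\GG q(X_r)\,dr.
\end{equation}
For an average $q$ and a partition $\pi$ given by $s=t_0<\dots<t_k=t$ we consider the Riemann sum
$$I^\pi(q):=\sum_{i=0}^{k-1}\big(M_{t_{i+1}}-M_{t_i}\big)(T_{t-t_i}q).$$

\begin{theorem}\label{t:main}
For an averageable polynomial $p$ the following are equivalent.
\begin{enumerate}
\item[(a)] $p$ is regular.
\item[(b)] For every average $q$ of $p$, the function $t\mapsto\E[|q(X_t)|]$ is finite and locally integrable on $\mathbb R_+$, and $M(q)$ is a martingale.
\end{enumerate}
Assume that they hold and let $0\leq s<t$. Then, for every average $q$ of $p$, the sums $I^\pi(q)$ converge in $L^1$ to a limit $I_{s,t}(q)$ as the mesh $|\pi|$ tends to zero. The limit $I_{s,t}(p):=\lim_nI_{s,t}(T_{\phi^n}p)$ exists a.s., and
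\begin{equation}\label{eq:mild}
 f(X_t)=T_{t-s}f(X_s)+I_{s,t}(f)
\end{equation}
for $f=p$ and for every average $f$ of $p$.
\end{theorem}
\begin{proof}
{\em (a) implies (b):} By Lemma \ref{l:uniform}, $t\mapsto\E[|q(X_t)|]$ is locally bounded for every average $q$. Thus Fubini's theorem applies to $\GG q$, and \eqref{eq:poly} and \eqref{eq:FTC} give
$$\E\Big[\int_s^t\GG q(X_r)\,dr\Big|\FF_s\Big]=\int_s^tT_{r-s}\GG q(X_s)\,dr=\E[q(X_t)-q(X_s)|\FF_s].$$

{\em Convergence of the Riemann sums under (b):} For every average $f$, equation \eqref{eq:M} shows that $u\mapsto f(X_u)$ is locally bounded and right-continuous in $L^1$. In particular, Lemma \ref{l:uniform} is available. Put $g:=\GG q$ and $f_i:=T_{t-t_i}q$. We have
$$\sum_i\big(f_i(X_{t_{i+1}})-f_i(X_{t_i})\big)=q(X_t)-T_{t-s}q(X_s)+\sum_i(f_i-f_{i+1})(X_{t_{i+1}}),$$
and $f_i-f_{i+1}=\int_{t_i}^{t_{i+1}}T_{t-r}g\,dr$ on $E_p$. Therefore
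$$I^\pi(q)-q(X_t)+T_{t-s}q(X_s)=\sum_i\int_{t_i}^{t_{i+1}}\big(T_{t-r}g(X_{t_{i+1}})-T_{t-t_i}g(X_r)\big)\,dr.$$
The $L^1$-norm of the integrand is at most
$$\E\big[|T_{t-r}g(X_{t_{i+1}})-T_{t-r}g(X_r)|\big]+\E\big[|(T_{t-r}g-T_{t-t_i}g)(X_r)|\big].$$
By Lemma \ref{l:uniform}, the second term is $O(|\pi|)$ and the first is bounded, uniformly in $r$ and $\pi$. For fixed $r$ the first term tends to zero, by right-continuity in $L^1$ for the average $T_{t-r}g$. Dominated convergence in $r$ yields
$$I^\pi(q)\longrightarrow q(X_t)-T_{t-s}q(X_s)\quad\text{in }L^1.$$
This is \eqref{eq:mild} for averages. For $f=p$ we apply it to $T_{\phi^n}p$ and use \eqref{eq:approx}.

{\em (b) implies (a):} We have $\E[I^\pi(q)|\FF_s]=0$. Passing to the limit gives $\E[q(X_t)|\FF_s]=T_{t-s}q(X_s)$.
\end{proof}

We now write the result in the form \eqref{eq:OU}. Let $X$ be regular. Let $\SSS$ be the span of all averages of elements of $\PP_1$ and put $\hat\PP_1:=\PP_1+\SSS$, where two functions are identified if they agree a.s.\ at $X_t$ for every $t$. The operators $T_h$ are well defined on $\hat\PP_1$ by \eqref{eq:poly}, and then $\GG$ is well defined on $\SSS$ by \eqref{eq:FTC}.

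Fix any complement $\LL$ of the constants in $\hat\PP_1$. Let $\Pi_0$ and $\Pi_1$ be the projections onto the constants and onto $\LL$. Using algebraic duals, we define
$$\tilde X_t(f):=f(X_t),\qquad b:=\Pi_0\GG,\qquad \mathcal A:=(\Pi_1\GG)^*,\qquad U_t:=(\Pi_1T_t)^*,$$
where $b$ and $\Pi_1\GG$ act on $\SSS\cap\LL$. For $q\in\SSS\cap\LL$ we have $\int_0^tT_rq\,dr\in\SSS$ and
$$\Pi_0T_tq=\Pi_0(T_tq-q)=b\Big(\Pi_1\int_0^tT_rq\,dr\Big).$$
Accordingly, we denote the functional $\Pi_0T_t$ on $\LL$ by $\int_0^tU_rb\,dr$. Since $M$ vanishes on constants, $I^\pi(q)$ is the value of $\sum_iU_{t-t_i}(M_{t_{i+1}}-M_{t_i})$ at $q$. So the linear map $I_{s,t}$ is the stochastic convolution $\int_s^tU_{t-r}\,dM_r$, and Theorem \ref{t:main} reads as follows.

\begin{corollary}\label{c:OU}
Let $X$ be regular. Then $M(q)$ is a martingale for all $q\in\SSS$, and for $0\leq s<t$
\begin{align}
 \tilde X_t&=\tilde X_s+\int_s^t(b+\mathcal A\tilde X_r)\,dr+M_t-M_s,\label{eq:weak}\\
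 \tilde X_t&=U_{t-s}\tilde X_s+\int_0^{t-s}U_rb\,dr+\int_s^tU_{t-r}\,dM_r.\label{eq:mildOU}
\end{align}
Equation \eqref{eq:weak} holds a.s.\ at each element of $\SSS\cap\LL$, and \eqref{eq:mildOU} holds a.s.\ at each element of $\LL$.
\end{corollary}

\section{Affine Drift for Dominated Polynomials}
In this section we assume nothing about the action. We show that a weak order property of $\PP$ forces regularity after localisation.

\begin{definition}
A polynomial $p$ is {\em dominated} if there is $w\in\PP$ with $|p(X_t)|\leq w(X_t)$ a.s.\ for every $t\geq0$.
\end{definition}

The dominated polynomials form a vector space. It contains the bounded polynomials, the non-negative polynomials, and every $p$ with $|p|^2\in\PP$, for which we can take $w=1+|p|^2$. This covers all examples in \cite[Section 2]{BDK}.

The key observation is that the path regularity of $T_hw(X)$ on an arbitrarily short initial interval controls all later moments.

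\begin{lemma}\label{l:dominated}
Let $p$ be dominated and $s,\varepsilon>0$. Then there is $A\in\FF_s$ with $P(A)>1-\varepsilon$ such that $u\mapsto\E[1_A|p(X_u)|]$ is locally bounded on $[s,\infty)$.
\end{lemma}
\begin{proof}
Let $w$ dominate $p$. For $k\geq1$ put $Z^k_t:=\sup_{v\leq t}|T_{ks}w(X_v)|$. Since $T_{ks}w$ is a polynomial, $Z^k$ is finite and adapted. Choose $C_k$ with $P(Z^k_s>C_k)<\varepsilon2^{-k}$ and let $A:=\bigcap_{k\geq1}\{Z^k_s\leq C_k\}$. Write $u\geq s$ as $u=ks+t$ with $k\geq1$ and $0\leq t<s$. Then $A\subseteq\{Z^k_t\leq C_k\}\in\FF_t$, and hence
$$\E[1_A|p(X_u)|]\leq\E\big[1_{\{Z^k_t\leq C_k\}}w(X_{t+ks})\big]=\E\big[1_{\{Z^k_t\leq C_k\}}T_{ks}w(X_t)\big]\leq C_k.\qedhere$$
\end{proof}

In the next theorem we identify functions which agree a.s.\ at $X_t$ for every $t>0$, and $M_t-M_s$ is defined as in \eqref{eq:M} with initial time $s$.

\begin{theorem}\label{t:dominated}
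Assume that every $p\in\PP_1$ is dominated. Then $X_t\in E_p$ a.s.\ for all $p\in\PP_1$ and $t>0$. For every $s>0$ and $q\in\SSS$ the process $(M_t(q)-M_s(q))_{t\geq s}$ is a local martingale. Equations \eqref{eq:weak} and \eqref{eq:mildOU} hold for $0<s<t$, with the Riemann sums converging in probability. Moreover,
$$p(X_t)=T_tp(X_0)+\lim_{s\searrow0}I_{s,t}(p)\quad\text{in }L^1,\qquad p\in\PP_1,\ t>0.$$
If the dominating polynomials $w$ can be chosen with $X_0\in E_w$ a.s., for instance if all orbits $h\mapsto T_hw(x)$ are continuous, then $s=0$ is admissible as well.
\end{theorem}
\begin{proof}
Fix $s>0$, $\varepsilon\in(0,1)$ and finitely many $p\in\PP_1$. By Lemma \ref{l:dominated} there is $A\in\FF_s$ with $P(A)>1-\varepsilon$ such that $\mu_p(u):=\E[1_A|p(X_u)|]$ is locally integrable on $[s,\infty)$ for each of these $p$. The process $(X_{s+t})_{t\geq0}$ is polynomial with respect to $(\FF_{s+t})_{t\geq0}$ and $P(\cdot|A)$. We have
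$$\E[1_A|T_hp(X_t)|]\leq\mu_p(t+h),\quad t\geq s,\ h\geq0.$$
By Tonelli's theorem each of the $p$ is averageable for this process, and by Fubini's theorem it is regular. So the results of Section \ref{s:regular} hold under $P(\cdot|A)$ from time $s$ on. Since $A\in\FF_s$ and $\varepsilon$ is arbitrary, the assertions for $s>0$ follow.

By \eqref{eq:mild} we have $I_{s,t}(p)=p(X_t)-\E[p(X_t)|\FF_s]$. Thus the limit as $s\searrow0$ follows from backward martingale convergence.

Finally, suppose that $X_0\in E_w$ a.s. Choose constants $C_k$ such that
$$A:=\bigcap_{k\geq1}\Big\{\int_0^k|T_hw(X_0)|\,dh\leq C_k\Big\}\in\FF_0$$
has probability close to one. Then $\int_0^k\E[1_A|p(X_u)|]\,du\leq C_k$, and the first part of the proof works with $s=0$.
\end{proof}

Example \ref{ex:zero} below shows that the averages may fail to exist at time zero.

\section{Affine Drift for Strongly Continuous Polynomial Actions}\label{s:strong}
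In this section we drop domination and work under the following assumption.

\begin{assumption}\label{a:Banach}
There is a complete norm on $\PP_1$ for which $T|_{\PP_1}$ is a strongly continuous semigroup of bounded operators and all maps $f\mapsto f(x)$, $x\in E$, are continuous.
\end{assumption}

We write $\GG$ for the generator of this semigroup and $\CC$ for its domain. The set $\CC_+:=\bigcup_{a>0}T_a\CC$ is a core, because $T_aq\to q$ in the graph norm. It equals $\CC$ if $T$ extends to a group. For $q\in\CC$ the process $M(q)$ in \eqref{eq:M} is c\`adl\`ag. We call $q(X)$ {\em locally integrable} if $\E[\sup_{t\leq\sigma_n}|q(X_t)|]<\infty$ for some stopping times $\sigma_n\nearrow\infty$.

\begin{theorem}\label{t:strong}
Suppose that Assumption \ref{a:Banach} holds.
\begin{enumerate}
\item $X$ is regular, so that Corollary \ref{c:OU} applies, and $M(q)$ is a martingale for every $q\in\CC_+$.
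\item Let $q\in\CC$. Then $M(q)$ is a local martingale if and only if $q(X)$ is locally integrable. In particular, if $q(X)$ is continuous or a special semimartingale, then it is a special semimartingale with drift $\int_0^\cdot\GG q(X_r)\,dr$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
An average of $p\in\PP_1$ is a Bochner integral in $\PP_1$, and $T_h$ commutes with this integral. Hence $X$ is regular. By the closed graph theorem,
\begin{equation}\label{eq:closedgraph}
 \PP_1\to L^1,\quad f\mapsto f(X_v)\qquad\text{is bounded for each }v\geq0.
\end{equation}
Let $q=T_aq'$ with $q'\in\CC$ and $a>0$. For $u\geq0$ choose $v\in a\mathbb N\cap[u,u+a]$. Then $\GG q(X_u)=\E[T_{a+u-v}\GG q'(X_v)|\FF_u]$. By \eqref{eq:closedgraph}, $u\mapsto\E[|\GG q(X_u)|]$ is locally bounded. Now the first step in the proof of Theorem \ref{t:main} shows that $M(q)$ is a martingale.
\end{proof}

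For general $q\in\CC$ Fubini's theorem is not available. We will see that any drift of $M(q)$ is the difference of two iterated integrals, and that Baire's theorem forces this difference to vanish.

\begin{proof}[Proof of (2)]
Local martingales and special semimartingales with integrable initial value are locally integrable \cite[Proposition I.4.23]{JS}, and so are continuous adapted processes with integrable initial value. It therefore remains to assume that $q(X)$ is locally integrable, with stopping times $\sigma_n$, and to show that $M(q)$ is a local martingale. Put $g:=\GG q$ and fix $K>0$.

{\em Localisation:} By the uniform boundedness principle, the functionals $f\mapsto f(X_t(\omega))$, $t\leq K$, are bounded in norm for each $\omega$. Hence, for $f\in\PP_1$, the curve $(T_hf(X_t))_{h\leq K}$ is c\`adl\`ag in $t$ with values in $C[0,K]$. In particular, $(T_{v-t}f(X_t))_{t\leq v}$ is a c\`adl\`ag martingale for $v\leq K$. Define
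$$\rho:=K\wedge\sigma_n\wedge\inf\Big\{t:\sup_{h\leq K}|T_hg(X_t)|>n\Big\}.$$
Then $P(\rho<K)\to0$ as $n\to\infty$, and $\sup_t|M_{t\wedge\rho}(q)|$ is integrable. Fix $s<K$ and $A\in\FF_s$. It suffices to prove that
$$\Phi(t):=\E[1_AM_{t\wedge\rho}(q)],\quad s\leq t\leq K,$$
is constant.

{\em Two iterated integrals:} For $v\in[0,K]$ and $s\leq\alpha<\beta\leq K$ put
$$\gamma(v):=1_A1_{\{\rho\leq v\}}T_{v-\rho}g(X_\rho),\qquad \gamma^{\alpha,\beta}(v):=1_{\{\rho>\alpha\}}1_{\{v<\beta\}}\gamma(v).$$
Optional stopping and \eqref{eq:closedgraph} give
\begin{equation}\label{eq:kappa}
 \E[1_{\{\rho\leq d\}}|\gamma(v)|]\leq\kappa(d):=\sup_{h\leq K}\E[|T_hg(X_d)|]<\infty,\quad d\leq v.
\end{equation}
Optional stopping also gives, for $f\in\PP_1$ and $v\geq\alpha$,
\begin{equation}\label{eq:stop}
 \E\big[1_A1_{\{\rho>\alpha\}}T_{v-\rho\wedge v}f(X_{\rho\wedge v})\big]=\E\big[1_A1_{\{\rho>\alpha\}}T_{v-\alpha}f(X_\alpha)\big].
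\end{equation}
Taking $f=g$ we find for $\alpha\leq v<\beta$ that
$$\E[\gamma^{\alpha,\beta}(v)]=\E\big[1_A1_{\{\rho>\alpha\}}T_{v-\alpha}g(X_\alpha)\big]-\E\big[1_A1_{\{\rho>v\}}g(X_v)\big].$$
Both integrands on the right are bounded by $n$. Hence $|\E[\gamma^{\alpha,\beta}(v)]|\leq2n$ and
$$\int_0^K\E[\gamma^{\alpha,\beta}(v)]\,dv=\E\Big[1_A1_{\{\rho>\alpha\}}\Big(T_{\beta-\alpha}q(X_\alpha)-q(X_\alpha)-\int_\alpha^{\rho\wedge\beta}g(X_v)\,dv\Big)\Big].$$
On the other hand,
\begin{equation}\label{eq:inner}
 \int_0^K\gamma^{\alpha,\beta}(v)\,dv=1_A1_{\{\alpha<\rho<\beta\}}(T_{\beta-\rho}q-q)(X_\rho).
\end{equation}
This variable is integrable, because $q(X_\rho)$ is integrable and $T_{\beta-\rho}q(X_\rho)=\E[q(X_\beta)|\FF_\rho]$ on $\{\rho<\beta\}$. By \eqref{eq:stop} with $f=q$ and $v=\beta$, its expectation is
$$\E\big[1_A1_{\{\rho>\alpha\}}\big(T_{\beta-\alpha}q(X_\alpha)-q(X_{\rho\wedge\beta})\big)\big].$$
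Subtracting, we obtain
\begin{equation}\label{eq:Delta}
 \Phi(\beta)-\Phi(\alpha)=\Delta(\gamma^{\alpha,\beta}),\qquad \Delta(\xi):=\int_0^K\E[\xi(v)]\,dv-\E\Big[\int_0^K\xi(v)\,dv\Big].
\end{equation}
The function $\Phi$ is right-continuous by dominated convergence. It is left-continuous by \eqref{eq:inner}, \eqref{eq:Delta} and the bound $2n$.

{\em The category argument:} Let $N$ be the set of points of $(s,K)$ at which $\Phi$ is not locally constant, and suppose that $N\neq\emptyset$. The set $N$ is closed in $(s,K)$ and $\kappa$ is finite. By Baire's theorem there are $m$ and an interval $(\alpha,\beta)\subseteq(s,K)$ meeting $N$ such that
$$D:=\{d\in N\cap(\alpha,\beta):\kappa(d)\leq m\}$$
is dense in $N\cap(\alpha,\beta)$. We show that $\Phi(\alpha)=\Phi(\beta)$. The same argument applies to every subinterval. So $\Phi$ is constant on $(\alpha,\beta)$, which is the desired contradiction.

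Write $\gamma^{\alpha,\beta}=\xi+\zeta$, where $\xi$ is the restriction of $\gamma^{\alpha,\beta}$ to the set of $(\omega,v)$ with $[\rho(\omega),v)\cap D\neq\emptyset$. This set equals $\{\inf(D\cap[\rho,\infty))<v\}$ and is measurable. For fixed $v$ it is the increasing union of the events $\{\rho\leq d\}$ with $d\in D$, $d<v$. Thus $\E[|\xi(v)|]\leq m$ by \eqref{eq:kappa}, and Fubini's theorem gives $\Delta(\xi)=0$. It also follows that $v\mapsto\E[\zeta(v)]$ is bounded and that $\int_0^K\zeta(v)\,dv$ is integrable.

Let $(\alpha_j,\beta_j)$ be the components of $(\alpha,\beta)\setminus N$. If $\alpha<\rho<v<\beta$ and $[\rho,v)\cap D=\emptyset$, then $(\rho,v)$ misses $N$ and so lies in one component. Therefore $\zeta=\sum_j\zeta_j$, where
$$\zeta_j(v):=\gamma^{\alpha_j,\beta_j}(v)+1_{\{\alpha_j\notin D\cup\{\alpha\}\}}1_{\{\rho=\alpha_j\}}1_{\{v<\beta_j\}}\gamma(v),$$
except possibly when $v=\rho$ or $v$ is one of the $\beta_j$. These exceptions affect neither iterated integral, since $P(\rho=v)>0$ for at most countably many $v$.

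The continuous function $\Phi$ is constant on $[\alpha_j,\beta_j]$, so $\Delta(\gamma^{\alpha_j,\beta_j})=0$ by \eqref{eq:Delta}. Fubini's theorem applies to the second summand of $\zeta_j$, by \eqref{eq:kappa} with $d=\alpha_j$. Hence $\Delta(\zeta_j)=0$. Now $\zeta_j$ vanishes unless both $\rho$ and $v$ lie in $[\alpha_j,\beta_j)$. So the functions $\E[\zeta_j(\cdot)]$ have disjoint supports, and so do the variables $\int_0^K\zeta_j(v)\,dv$. In both cases the sum is integrable. Consequently, $\Delta(\zeta)=\sum_j\Delta(\zeta_j)=0$, and \eqref{eq:Delta} gives $\Phi(\alpha)=\Phi(\beta)$.
\end{proof}

\begin{remark}\label{r:compare}
Under Assumption \ref{a:Banach} we have $\SSS\subseteq\CC$, and no identification of functions is needed. For a closed complement $\LL$, the objects $b$, $U$ and $\int_0^tU_rb\,dr$ are those of \cite[Theorem 6.6]{BDK}. Thus the remainder $R_t$ in that theorem equals $\int_0^tU_{t-r}\,dM_r$.

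In \cite[Assumption 6.1]{BDK} the norm may be incomplete, with $T$ strongly continuous on the completion. The proof given there uses that $f(X_t)$ is integrable for every $f$ in the completion. If this holds, then so does \eqref{eq:closedgraph} on the completion, and \eqref{eq:poly} extends to the completion by density. Hence $X$ is regular in this case too.
\end{remark}

\begin{remark}
Suppose that $p\in\PP_1$ lies in a finite dimensional $T$-invariant space containing the constants. On this space $T$ is a matrix exponential \cite[Lemma 4.2]{BDK}, and Theorem \ref{t:strong}(1) shows that $M(p)$ is a martingale. So the integrability hypothesis of \cite[Theorem 4.5]{BDK} can be omitted.
\end{remark}

\section{Polynomial Processes without Drift}
In this section we show that the restrictions in Theorems \ref{t:dominated} and \ref{t:strong} cannot be removed. All examples use the following martingales, cf.\ \cite{LR}.

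Given countably many distinct times $r_i\in(0,1)$, take independent events $Q_i$ with $P(Q_i)>0$ and $\sum_iP(Q_i)\leq1/2$. We discard the null set on which infinitely many $Q_i$ occur. Let $(\FF_t)$ be the smallest filtration which satisfies the usual conditions and has $Q_i\in\FF_{r_i}$. Put $\eta_i:=1-1_{Q_i}/P(Q_i)$. Then $\eta_i1_{\{t\geq r_i\}}$ is a bounded martingale, and all $\eta_i$ equal $1$ on an event $\Omega_0$ of probability at least $1/2$.

A process which coincides on $\Omega_0$ with a deterministic function of infinite variation is not a semimartingale. Indeed, a semimartingale remains one under $P(\cdot|\Omega_0)$, and a deterministic semimartingale has finite variation \cite[Theorem III.3.13 and Proposition I.4.28]{JS}.

We take $\mathbb F=\mathbb R$. Our states are curves $f$ on $\mathbb R_+$, and we write $\theta_hf:=f(\cdot+h)$ and $p_a(f):=f(a)$. The action is always $T_hp:=p\circ\theta_h$. Let
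$$H:=\{f\in H^1(\mathbb R_+):f=0\text{ on }[1,\infty)\},\qquad\|f\|:=\|f'\|_{L^2}.$$
On this Hilbert space $\theta$ is a strongly continuous contraction semigroup.

\begin{theorem}\label{t:counter}
Let $E=H$ and let $\PP=\PP_1$ be spanned by the constants and the $p_a$, $a\geq0$. There is a polynomial process $X$ with $X_0=0$ and norm-c\`adl\`ag paths which has the following property. For every non-zero $\ell\in H^*$ there is $s>0$ such that $\ell(X)$ is not a semimartingale on $[s,1]$.
\end{theorem}
\begin{proof}
{\em Construction:} For $k\geq1$ choose a smooth non-zero $y_k\geq0$ with support in $(1-2^{-k},1-2^{-k-1})$ and $\|y_k\|\leq2^{-k}$. Put $m_k:=\int y_k$. Choose an integer $N_k\geq k/m_k$ so large that
\begin{equation}\label{eq:mesh}
 \|\theta_ry_k-\theta_{r'}y_k\|\leq m_k/k\quad\text{whenever }|r-r'|\leq1/N_k.
\end{equation}
Pick times $r_{k,i}\in((i-1)/N_k,i/N_k)$, $i=1,\dots,N_k$, which are distinct for distinct pairs $(k,i)$. Define
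$$Z^k_t:=\sum_{i=1}^{N_k}(-1)^{i+1}\eta_{k,i}1_{\{t\geq r_{k,i}\}},\qquad X_t:=\sum_{k\geq1}Z^k_t\,\theta_ty_k.$$
For each $\omega$, all but finitely many $Z^k$ take values in $\{0,1\}$. So the series converges in $H$ uniformly in $t$, and $X$ is c\`adl\`ag. In the sum $p_a(X_t)=\sum_kZ^k_ty_k(t+a)$ at most one of the numbers $y_k(t+a)$ is non-zero. Hence $p_a(X_t)$ is bounded, and
$$\E[p_a(X_{t+h})|\FF_t]=\sum_kZ^k_ty_k(t+h+a)=p_{a+h}(X_t).$$
Thus $X$ is a polynomial process.

{\em Infinite variation:} Let $\ell\neq0$. Since $\theta_hf\to f$, there are $s>0$ and $f\in H$ with $\ell(f)=1$ and $f=0$ on $[1-2s,\infty)$. Evaluating both sides at a point shows that
$$\int_{2s}^1f(1-r)\,\theta_ry_k\,dr=\int_0^1y_k(u)\,\theta_{1-u}f\,du.$$
The support of $y_k$ shrinks to the point $1$. Applying $\ell$ therefore gives
$$\|f\|_\infty\int_{2s}^1|\ell(\theta_ry_k)|\,dr\geq m_k(1+o(1)),\quad k\to\infty.$$
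On $\Omega_0$ the process $\ell(X)$ is deterministic, with a jump of size $|\ell(\theta_{r_{k,i}}y_k)|$ at $r_{k,i}$. For $N_k>1/s$ we infer from \eqref{eq:mesh} that
\begin{align*}
\sum_{i:\,r_{k,i}>s}|\ell(\theta_{r_{k,i}}y_k)|&\geq N_k\Big(\int_{2s}^1|\ell(\theta_ry_k)|\,dr-\frac{\|\ell\|m_k}{k}\Big)\\
&\geq N_km_k\Big(\frac1{\|f\|_\infty}+o(1)\Big).
\end{align*}
This tends to infinity. So the variation of $\ell(X)$ over $[s,1]$ is infinite on $\Omega_0$.
\end{proof}

\begin{remark}
In Theorem \ref{t:counter} all averages exist on all of $E$. Every non-constant polynomial or average is a constant plus a non-zero element of $H^*$. So none of them has a drift along $X$, affine or otherwise.

The action satisfies \cite[Assumption 6.1]{BDK} with the incomplete norm inherited from $\mathbb R\oplus H^*$, and $R_t=X_t$. By Remark \ref{r:compare}, $\ell(R_t)$ fails to be integrable for some $\ell\in H^*$ and some $t$. Hence the mean zero assertion of \cite[Theorem 6.6]{BDK} on the completion requires the integrability mentioned in that remark.
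\end{remark}

The next example shows that in Theorem \ref{t:strong}(1) the core cannot be replaced by the whole domain, even if one only asks for a semimartingale.

\begin{example}
Let $E=H$ and $\PP=\PP_1=\mathbb R\oplus H^*$, so that Assumption \ref{a:Banach} holds. Put $y(h):=(1-h)^+$ and $r_i:=1-(i+1)^{-1/2}$ for $i\geq1$. Define
$$Z_t:=\sum_i(-1)^{i+1}\eta_i1_{\{t\geq r_i\}},\qquad X_t:=Z_t\,\theta_ty,\qquad t<1,$$
and $X_t:=0$ for $t\geq1$. The process $Z$ is a martingale on $[0,1)$ with bounded paths, and $\|\theta_ty\|\to0$ as $t\nearrow1$. So $X$ is c\`adl\`ag. Each $X_t$ takes finitely many values and $\E[X_{t+h}|\FF_t]=\theta_hX_t$. Hence $X$ is polynomial.

The functional $q:=\int_0^1T_hp_0\,dh$ belongs to $\CC$, and $q(X_t)=Z_t(1-t)^2/2$ for $t<1$. On $\Omega_0$ the jump at $r_i$ has size $1/(2i+2)$. Thus $q(X)$ is not a semimartingale.
\end{example}

We close with the exception at time zero in Theorem \ref{t:dominated}.

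\begin{example}\label{ex:zero}
Let $E$ be the set of non-negative right-continuous curves, and let $\PP=\PP_1$ be spanned by the constants and the $p_a$. Every polynomial is dominated. Take $y_k$ as in the proof of Theorem \ref{t:counter}, rescaled to have integral one, and $r_k:=2^{-k}$. Define
$$X_t:=\sum_{k\geq1}(1-\eta_k1_{\{t\geq r_k\}})\,\theta_ty_k.$$
On each compact set of times $t>0$, only finitely many terms are non-zero along each path. For fixed $a$, only finitely many terms contribute to $p_a(X_t)$ for $t$ near zero. So $p_a(X)$ is c\`adl\`ag, and $X$ is polynomial by the same computation as before. However, $T_hp_0(X_0)=\sum_ky_k(h)$ is not integrable near $h=1$.
\end{example}

\section{Covariance Structure}
In this section we apply Lemma \ref{l:dominated} to the quadratic covariation. Let $\mathbb F=\mathbb R$. Following the usual definition of an extended generator (see \cite[Section 3]{BBC}), let $\DD_0$ be the space of all $q\in\PP$ for which there is $\GG q\in\PP$ such that \eqref{eq:FTC} holds on $E$, as a Lebesgue integral, for all $t$. Then $\GG q$ is the pointwise right derivative of $T_hq$ at $h=0$. The space $\DD_0$ contains $\CC$ under Assumption \ref{a:Banach}. It equals $\PP$ if every polynomial lies in a finite dimensional $T$-invariant space.

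\begin{lemma}\label{l:D0}
If $q\in\DD_0$ and $\GG q$ is dominated, then $M(q)$ is a local martingale on $\mathbb R_+$.
\end{lemma}
\begin{proof}
Let $w$ dominate $\GG q$ and let $\delta>0$. The event
$$A_0:=\Big\{\sup_{h\leq\delta}|T_hw(X_0)|\leq1/\delta\Big\}\in\FF_0$$
has probability tending to one as $\delta\searrow0$, by right-continuity. For $u\leq\delta$ we have $\E[1_{A_0}|\GG q(X_u)|]\leq1/\delta$. Let $A$ be the event from Lemma \ref{l:dominated} for $\GG q$ with $s=\varepsilon=\delta$. Fubini's theorem shows, as in the proof of Theorem \ref{t:main}, that
$$1_{A_0}M_{t\wedge\delta}(q)+1_{A_0\cap A}\big(M_{t\vee\delta}(q)-M_\delta(q)\big),\quad t\geq0,$$
is a martingale. This is $M(q)$ stopped at a stopping time which is infinite on $A_0\cap A$.
\end{proof}

\begin{theorem}\label{t:cov}
Assume that $\PP_1\cdot\PP_1\subseteq\PP$. Let $p,q,pq\in\DD_0$ with $p,q,\GG p,\GG q\in\PP_1$. Suppose that $\GG(pq)$ is dominated or that $p^2,q^2\in\DD_0$. Then $M(p)$ and $M(q)$ are local martingales, and the compensator of $[M(p),M(q)]$ is
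$$\int_0^\cdot a_{p,q}(X_r)\,dr,\qquad a_{p,q}:=\GG(pq)-p\,\GG q-q\,\GG p.$$
\end{theorem}
\begin{proof}
We first show that the second alternative implies the first. Let $f\in\{p,q,p+q\}$. Then a.s.
$$0\leq\E[(f(X_{t+h})-f(X_t))^2|\FF_t]=\big(T_h(f^2)-2fT_hf+f^2\big)(X_t).$$
Dividing by $h$ and letting $h\searrow0$ along a sequence gives $\GG(f^2)\geq2f\GG f\geq-f^2-(\GG f)^2$ a.s.\ at $X_t$. Hence $\GG(f^2)$ is dominated by the polynomial $\GG(f^2)+2f^2+2(\GG f)^2$. By polarisation $\GG(pq)$ is dominated.

All elements of $\PP_1$ are dominated. So $M(p)$, $M(q)$ and $M(pq)$ are local martingales by Lemma \ref{l:D0}. Integration by parts yields
\begin{align*}
&[M(p),M(q)]_t-\int_0^ta_{p,q}(X_r)\,dr\\
&\qquad=M_t(pq)-\int_0^tp(X)_{r-}\,dM_r(q)-\int_0^tq(X)_{r-}\,dM_r(p),
\end{align*}
and the right-hand side is a local martingale.
\end{proof}

\begin{remark}
The second alternative shows that conditions (1) and (2) on $\PP_2$ in \cite[Theorem 5.3]{BDK} are not needed. The first alternative gives the formula of \cite[Theorem 7.5]{BDK} without any norm on $\PP_4$, since $\PP_2\cdot\PP_2\subseteq\PP$ makes every element of $\PP_2$ dominated.
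\end{remark}

\end{document}
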